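# Rotating vortices with arbitrary radial profile: a sharp bifurcation criterion and global branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the planar Euler equations near a radial vortex $f(|x|)\mathbf 1_{\mathbb D}$, where $f$ is bounded, measurable and Hölder continuous at the origin. No sign or monotonicity is assumed. For rotation speeds without a critical layer, we give a necessary and sufficient condition for the bifurcation of uniformly rotating vortices, and we continue the branches globally among the rearrangements of the radial vortex. For $f=Ar^2+B$ we determine exactly which symmetries bifurcate at such speeds, for all parameters, including the range left open by García, Hmidi and Soler.

## 1. Introduction

We study the Euler equations
$$\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp\psi,\qquad \psi=\tfrac1{2\pi}\log|\cdot|*\omega$$
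in $\mathbb R^2=\mathbb C$. We look for non-radial rotating solutions near a steady state $f(|x|)\mathbf 1_{\mathbb D}$, where $\mathbb D$ is the unit disc.

### Known results

For $f\equiv1$, Burbea [3] constructed local $m$-fold branches; see also [10]. Hassainia, Masmoudi and Wheeler [9] continued them until the relative angular velocity on the boundary becomes arbitrarily small. Huang, Tong and Zheng [11] recently constructed rotating patches with corners for $m\ge12$. Castro, Córdoba and Gómez-Serrano [4] obtained local branches for thin smoothings of the patch.

García, Hmidi and Soler [8] treated $f=Ar^2+B$ with $A>0$. Put $\beta=B/A$. They found local $m$-fold branches in the following cases:

- $\beta<-1$ and $m$ is sufficiently large;
- $\beta>1$ and $m\le\max(\beta+\frac18,\,2\beta-\frac92)$;
- $m=1$, at zero rotation speed, for a range of $\beta$.

Within their reformulation of the problem, they excluded bifurcation when $\beta>1$ and $m\ge2\beta+2$, and when $-\frac12<\beta<0$. They left the range $-1<\beta<-\frac12$ open for $m\ge2$, and expected only low symmetries there.

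The best result I know for general profiles is due to García, Hmidi and Mateu [7]. They assume that $f(r)=g(r^2)$ with $g\in C^{2,\gamma}[0,1]$ and $g'>0$. If $f<0$ on $[0,1]$, they obtain local branches for all sufficiently large $m$. If $f>0$, they obtain them for $3\le m\le \frac{f(0)}{10(f(1)-f(0))}$.

### Setting

Fix $\alpha\in(0,1)$. Let $\mathcal P_\alpha$ be the space of measurable profiles with finite norm $|f(0)|+\sup_{0<r\le1} r^{-\alpha}|f(r)-f(0)|$. The angular velocity of the radial vortex, and its value relative to a frame rotating at speed $\Omega$, are
$$U(r)=r^{-2}\int_0^r\varrho f(\varrho)\,d\varrho,\qquad V=U-\Omega .$$
We call $\Omega$ *noncritical* if $\Omega\notin U([0,1])$.

Write $z=re^{i\theta}$, and let $\langle\cdot\rangle$ denote the mean in $\theta$. Let $\mathcal A$ be the Banach algebra of real, locally Lipschitz functions on $\overline{\mathbb D}\setminus\{0\}$ with finite norm $\|u\|=\|u\|_\infty+\|ru_r\|_\infty+\|u_\theta\|_\infty$. Put $\mathcal X=\{u\in\mathcal A:\langle u\rangle=0\}$. Let $\mathcal X_m$ consist of those $u\in\mathcal X$ that are even and $2\pi/m$-periodic in $\theta$. Set
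$$J=1+u+\tfrac12ru_r,\qquad \mathcal U=\{u\in\mathcal X:\operatorname{ess\,inf}J>0\}.$$
For $u\in\mathcal U$ we have $1+u=2\int_0^1J(tr,\theta)\,t\,dt\ge\operatorname{ess\,inf}J$, and we define
$$R=r\sqrt{1+u},\qquad X=Re^{i\theta},\qquad D=X(\mathbb D),\qquad \omega=f(|X^{-1}|)\mathbf 1_D .$$
The map $X$ is bi-Lipschitz with Jacobian $J=RR_r/r$. Since $\langle J\rangle=1$, the vorticity $\omega$ is a rearrangement of $f\mathbf 1_{\mathbb D}$. Let
$$\Psi(x)=\psi(x)-\psi(0)-\nabla\psi(0)\cdot x-\tfrac\Omega2|x|^2 .$$

We call $(f,\Omega,u)$ a *solution* if $\Psi\circ X$ is radial, and we call it *trivial* if $u=0$. For a solution, $\omega\nabla\Psi$ is the gradient of a Lipschitz function, so
$$\operatorname{div}(\omega\nabla^\perp\Psi)=0.\tag{1}$$
Thus $\omega$ moves rigidly under the Euler flow. If $u\in\mathcal X_m$ with $m\ge2$, then $\nabla\psi(0)=0$, and $\omega$ rotates about the origin at speed $\Omega$. Proposition 10 shows that, at noncritical speeds, this parametrization captures all nearby solutions of the kind considered in [7, 8].

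For noncritical $\Omega$ and $m\ge2$, define the *dispersion function*
$$d_m(\Omega)=m+1-\frac{2U(1)}{V(1)}+\frac1{V(1)^2}\min_{\xi(1)=1}\int_0^1V^2\big(r^3\xi'^2+(m^2-1)r\xi^2\big)dr .\tag{2}$$
The minimum is taken in $\mathcal H=\{\xi:\int_0^1(r^3\xi'^2+r\xi^2)dr<\infty\}$. Finally, put $\ell(u)=\langle u(1,\theta)\cos m\theta\rangle$.

### Results

**Theorem 1 (criterion).** Let $f\in\mathcal P_\alpha$ and let $\Omega_*$ be noncritical. Nontrivial solutions accumulate at $(f,\Omega_*,0)$ in $\mathcal P_\alpha\times\mathbb R\times\mathcal X$ if and only if $d_m(\Omega_*)=0$ for some $m\ge2$. In that case $m$ is unique, every nearby solution lies in $\mathcal X_m$ after a rotation, and the following hold.

(a) There is an analytic curve of solutions $(f+2\tau(s),\Omega_*+\tau(s),u(s))$, with $\tau(s)\in\mathbb R$, $\tau(0)=0$, $u(0)=0$ and $\ell(u(s))=s$.

(b) If the zero is simple, there is an analytic curve of solutions $(f,\Omega(s),u(s))$ through $(f,\Omega_*,0)$ with $\ell(u(s))=s$. Up to rotation, it contains all nearby nontrivial solutions with profile $f$.

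Put $\sigma=\inf_{D\setminus\{0\}}|x\cdot\nabla\Psi|/|x|^2$. This is the least angular speed of the fluid in $D$, seen from the rotating frame.

An *$m$-fold wave* is a solution with $u\in\mathcal X_m$, $\sigma>0$, and $u_\theta<0$ on $(0,1]\times(0,\pi/m)$. Its vorticity is non-radial, because $\Psi$ is.

A *global branch from $\Omega_*$* is a continuous path $(\Omega(s),u(s))$, $s\in[0,\infty)$, with the profile $f$ fixed, such that:

- it starts at $(\Omega_*,0)$ and consists of $m$-fold waves for $s>0$;
- $\Omega(s)$ is bounded, and $\sigma\to0$ as $s\to\infty$.

**Theorem 2 (global continuation).** Let $f\in\mathcal P_\alpha$ and $m\ge2$.

(a) Let $\Omega_*$ be a zero of $d_m$ of odd order. Either there is a global branch from $\Omega_*$, or a path of $m$-fold waves joins $(\Omega_*,0)$ to $(\Omega',0)$, where $\Omega'\ne\Omega_*$ is another zero of $d_m$.

(b) If $d_m$ has finitely many zeros, of odd total order, there is a global branch from one of them.

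(c) For every $m$-fold wave, each curve $X(\{|z|=r\})$, $0<r\le1$, is real analytic and is a periodic particle orbit in the rotating frame. If $f(r)=g(r^2)$ with $g\in C^{k,\gamma}[0,1]$, $0<\gamma<1$, then $\omega\in C^{k,\gamma}(\overline D)$.

The change $(f,\Omega)\mapsto(-f,-\Omega)$ preserves $d_m$, so the normalization in the next theorem loses nothing.

**Theorem 3 (which symmetries occur).** Let $f\in\mathcal P_\alpha$ with $U(1)\ge0$, and put $U_*=\min_{[0,1]} U$. Every zero of $d_m$ satisfies
$$\tfrac{m-1}{m+1}U(1)<\Omega<U_* .\tag{3}$$
In particular, there are no zeros unless $U_*>0$. Assume $U_*>0$.

(a) Suppose $f(1):=\lim_{r\to1}f(r)$ exists and is nonzero. If $U_*=U(1)$ and $f(1)>0$, there is a global branch for **every** $m\ge2$. Otherwise only finitely many of the $d_m$ have zeros.

(b) Suppose $f\ge0$ is nonincreasing. Each $d_m$ has at most one zero, which is simple and starts a global branch. The zero exists for every $m\ge2$ if and only if $\int_0^1f(r)(1-r)^{-2}dr=\infty$.

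(c) Suppose $f$ is nondecreasing. Each $d_m$ has at most one zero, which is simple and starts a global branch. The zero exists whenever $m\,(f(1)-f(0))<f(1)$.

**Theorem 4 (quadratic profiles).** Let $f=Ar^2+B$ with $A>0$, and let $\beta=B/A$. There are absolute constants $\frac13>\varepsilon_2>\varepsilon_3>\dots>0$ such that, for each $m\ge2$, the zeros of $d_m$ are as follows.

| Range of $\beta$ | Zeros of $d_m$ |
|---|---|
| $\beta\le-1$ | one, simple |
| $-1<\beta<-1+\varepsilon_m$ | two, both simple |
| $\beta=-1+\varepsilon_m$ | one, double |
| $-1+\varepsilon_m<\beta\le\frac14(m+\sqrt{m^2+8})-1$ | none |
| $\beta>\frac14(m+\sqrt{m^2+8})-1$ | one, simple |

With $\gamma_E$ denoting Euler's constant,
$$\varepsilon_m=(1+o(1))\,e^{-1-\gamma_E}\,m^{-1}e^{-m/2}\qquad(m\to\infty).$$

Compared with [7, 8], these theorems remove the hypotheses of monotonicity, sign, and regularity away from the origin. They replace "$m$ large" by "every $m\ge2$", give exact thresholds in the quadratic case, and continue the branches globally. Theorem 4 also confirms the expectation of [8] for $-1<\beta<-\frac12$.

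Section 6 has two complements. The one-fold branch of [8] consists, near its starting point, of translated radial vortices. For the quadratic profile, no bifurcation occurs in our class at speeds strictly between $U(0)$ and $U(1)$.

I do not treat these two endpoint speeds. Nor do I identify the limit of a global branch, or the place in $\overline D$ where $\sigma$ becomes small.

Several ideas are borrowed. Level curves serve as unknowns in [4] and in the theory of water waves [6]. The Euler–Lagrange equation of (2) is the classical displacement form of Rayleigh's equation. Nodal properties are used for continuation in [13, 9], and the proof of analyticity uses the parameter trick of [2].

## 2. The functional equation

Write $x=\rho e^{i\theta}$ for the Eulerian variable, and put
$$a=(\Psi_\rho/\rho)\circ X,\qquad b=(\Psi_\theta/\rho^2)\circ X,\qquad Z=a+\Omega-ib .$$
The function $Z$ does not depend on $\Omega$. We regard all three as functions of $(r,\theta)\in S=[0,1]\times(\mathbb R/2\pi\mathbb Z)$.

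**Lemma 5.** Let $0<\gamma<\alpha$. The map $(f,u)\mapsto Z$ is real analytic from $\mathcal P_\alpha\times\mathcal U$ to $C^\gamma(S)$. It is bounded on sets where $\|f\|_{\mathcal P_\alpha}$, $\|u\|$ and $\|1/J\|_\infty$ are bounded.

*Proof.* Working locally in $u$, fix $M>1+\max R$. Extend $R$ affinely in $r\in[1,M]$, with $R(M,\theta)=M$, and extend $f$ by zero. Then $X$ is a bi-Lipschitz map of the disc $B_M$ onto itself. Since $\mathcal A$ is a Banach algebra, $X\in\mathrm{Lip}$ and its Jacobian $J\in L^\infty$ depend analytically on $u$.

For $x\in B_M$,
$$W(x):=\psi_{x_1}-i\psi_{x_2}=\frac{f(0)}2\bar x+\frac1{2\pi}\int_{B_M}\frac{\omega(y)-f(0)}{x-y}dy .$$
Since $Z=(W(X)-W(0))/\overline X$, we get
$$Z(z)=\frac{f(0)}2+\frac{e^{2i\theta}}{2\pi}\int_{B_M}\frac{\omega(y)-f(0)}{y\,(X(z)-y)}dy .\tag{4}$$
After a change of variables the integral becomes
$$K(z)=\int_{B_M}\frac{h(y)\,dy}{X(y)(X(z)-X(y))},\qquad h=(f-f(0))J\in|y|^\alpha L^\infty .$$

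The bi-Lipschitz property gives
$$\Big|\frac1{X(z)-X(y)}-\frac1{X(z')-X(y)}\Big|\le C|z-z'|^\gamma\big(|z-y|^{-1-\gamma}+|z'-y|^{-1-\gamma}\big).$$
Moreover, $\int_{B_M}|y|^{\alpha-1}|z-y|^{-1-\gamma}dy$ is bounded in $z$. This proves the $C^\gamma$ bound.

The bi-Lipschitz maps form an open set in the complex Banach space of Lipschitz functions vanishing at $0$. For fixed $z$, the number $K(z)$ is holomorphic in $(X,h)$. By the Cauchy estimates, a locally bounded map into $C^\gamma$ with holomorphic point values is holomorphic. ∎

In particular $\sigma=\min_S|a|$ depends continuously on $(\Omega,u)$, and $a$ has one sign when $\sigma>0$.

Let $G=r^{-2}\,\Psi\circ X$. It is bounded because $Z$ is. The chain rule gives
$$(2+r\partial_r)G=aJ,\qquad G_\theta=\tfrac12au_\theta+(1+u)b .\tag{5}$$
Every $w\in\mathcal A$ satisfies $w=\int_0^1(2w+rw_r)(tr,\theta)\,t\,dt$. Hence $\|2w+rw_r\|_\infty+\|w_\theta\|_\infty$ is an equivalent norm on $\mathcal A$. By Lemma 5 and (5), the map
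$$\mathcal F(f,\Omega,u)=G-\langle G\rangle=\mathcal F(f,0,u)-\tfrac\Omega2u\tag{6}$$
is real analytic from $\mathcal P_\alpha\times\mathbb R\times\mathcal U$ to $\mathcal X$.

The zeros of $\mathcal F$ are the solutions. The map vanishes at $u=0$, and it commutes with rotations and reflections. At a solution with $\sigma>0$, (5) and $\langle J\rangle=1$ give
$$J=\frac{1/a}{\langle1/a\rangle},\qquad \partial_\theta\log(1+u)=-\frac{2b}a .\tag{7}$$

**Lemma 6.** At every point with $\sigma>0$, the operator $L=D_u\mathcal F$ is Fredholm of index zero, on $\mathcal X$ and also on $\mathcal X_m$ if $u\in\mathcal X_m$.

*Proof.* Let $w\in\mathcal X$ and $j=w+\frac12rw_r$, so that $\langle j\rangle=0$. Let $\dot Z=\dot a-i\dot b$ be the derivative of $Z$ in the direction $w$. By (5),
$$aj=h+c(r),\qquad h=(2+r\partial_r)Lw-J\dot a,$$
for some radial function $c$.

The condition $\langle j\rangle=0$ forces $c=-\langle h/a\rangle/\langle1/a\rangle$. As $a$ has one sign, $\|j\|_\infty\le2\|h\|_\infty/\sigma$. This bounds $w$ and $rw_r$. The derivative of the second identity in (5) then bounds $w_\theta$. Therefore
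$$\|w\|\le C\big(\|Lw\|+\|\dot Z\|_\infty\big).$$

By Lemma 5, $w\mapsto\dot Z$ is compact into $C(S)$. So $L$ has closed range and finite-dimensional kernel.

Now move $\Omega$ to infinity in the direction that increases $|a|$. The index stays constant, and by (6) the operator is eventually invertible. ∎

**Proof of Theorem 2(c).** The curves are streamlines on which the angular velocity $a$ does not vanish. They are therefore periodic orbits.

By (7), the functions $u$, $J$ and $u_\theta$ are continuous on $S$. So the rotated solutions $u^\vartheta=u(r,\theta+\vartheta)$ depend continuously on $\vartheta$ in $\mathcal X$.

Fourier coefficients at fixed radii separate the points of $\mathcal X$. Choose finitely many of them, forming a map $\pi$ that restricts to an isomorphism on $\ker L$. Let $\Pi$ be a projection onto the range of $L$. Then $w\mapsto(\Pi\mathcal F(f,\Omega,w),\pi w)$ is an analytic diffeomorphism near $u$.

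This map sends $u^\vartheta$ to $(0,\pi u^\vartheta)$, a trigonometric polynomial in $\vartheta$. Hence $\vartheta\mapsto u^\vartheta$ is analytic, and so are the curves.

For the last assertion, write $\omega=g(N)$ in $D$, where
$$N(x)=|X^{-1}(x)|^2=\tfrac1\pi\big|\{y\in D:|\Psi(y)|<|\Psi(x)|\}\big| .$$
The function $N$ is Lipschitz, so $\omega\in C^{0,\gamma}(\overline D)$. Suppose $\omega\in C^{j,\gamma}(\overline D)$ with $j<k$. Since $\Psi$ is constant on the analytic curve $\partial D$, Schauder theory gives $\Psi\in C^{j+2,\gamma}(\overline D)$.

It suffices to deduce that $N\in C^{j+1,\gamma}(\overline D)$. Away from the origin this follows from $\Psi_\rho\ne0$ and the implicit function theorem.

At the origin the Hessian is definite, because $|\Psi|\ge\sigma|x|^2/2$. Apply the Morse lemma to the Taylor polynomial of degree $j+2$. In the resulting smooth coordinates $|\Psi|=|x|^2+e$, where $e\in C^{j+2,\gamma}$ has vanishing $(j+2)$-jet at $0$.

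Put $y=x(1+e/|x|^2)^{1/2}$. The derivatives of $y-x$ of order $i\le j+2$ are $O(|x|^{j+1+\gamma-i})$. So $y$ is a $C^{j+1,\gamma}$ coordinate, and $|\Psi|=|y|^2$. With $\mathsf j=|\det(\partial x/\partial y)|$ computed in the original variable $x$,
$$\nabla_yN=\frac y\pi\int_0^{2\pi}\mathsf j(e^{i\vartheta}y)\,d\vartheta\in C^{j,\gamma}.$$
This closes the induction. ∎

## 3. Local theory

Throughout this section $\Omega$ is noncritical. We often use $f=2U+rV'$.

### The dispersion function

The minimizer $\xi_n$ in the definition of $d_n$ is unique and analytic in $\Omega$, by the Lax–Milgram lemma. It solves
$$(r^3V^2\xi')'=(n^2-1)rV^2\xi .\tag{8}$$
It is nonnegative, since $|\xi_n|$ also minimizes. It is then positive on $(0,1]$, by uniqueness for (8).

In the variable $t=\log r$, equation (8) is a system for $(\xi,rV^2\xi')$. Up to an error $O(e^{\alpha t})$, its matrix is constant with eigenvalues $-1\pm n$. By Levinson's theorem [5, Ch. 3, Thm. 8.1], there is a basis of solutions behaving like $r^{-1\pm n}$ at $0$.

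Thus, for $n\ge2$, the solutions in $\mathcal H$ are the multiples of $\xi_n$, and $|\xi_n|+r|\xi_n'|\le Cr^{n-1}$. In particular $r^{-1}\xi_n\cos n\theta\in\mathcal X$, and
$$d_n=\xi_n'(1)+n+1-2U(1)/V(1).$$
The function $d_n$ is analytic in $\Omega$ and strictly increasing in $n$. Since $d_n>n+1-2U(1)/V(1)$, its zeros are isolated and bounded, and they satisfy (3) when $U(1)\ge0$.

We need a second form of (2). Let $q=r\xi$ and $\phi=Vq$, and let a dot denote $r\partial_r$. Then
$$\dot\phi^2+n^2\phi^2-f\,(\phi^2/V)^{\boldsymbol\cdot}=V^2\big((\dot q-q)^2+(n^2-1)q^2\big)+\big((V^2-2UV)q^2\big)^{\boldsymbol\cdot}.$$
Integrating against $dr/r$, we find for $\xi\in\mathcal H$ and $n\ge1$ that
$$\begin{aligned}E_n(\phi)&:=n\phi(1)^2+\int_0^1\Big(r\phi'^2+\frac{n^2}r\phi^2-f\,(\phi^2/V)'\Big)dr\\&=\int_0^1V^2\big(r^3\xi'^2+(n^2-1)r\xi^2\big)dr+\Big(n+1-\frac{2U(1)}{V(1)}\Big)\phi(1)^2 .\end{aligned}\tag{9}$$
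Hence $d_n=\min\{E_n(\phi):\phi(1)=1\}$, taken over $\phi$ with $\int_0^1(r\phi'^2+\phi^2/r)\,dr<\infty$.

### The linearized operator

Let $L_\Omega=D_u\mathcal F(f,\Omega,0)$. In the next lemma, the subscript $n$ on $w$ and on $L_\Omega w$ denotes the coefficient of $\cos n\theta$. The same statements hold for $\sin n\theta$.

**Lemma 7.** Let $w\in\mathcal X$ and $\xi=rw_n/2$.

(i) If $(L_\Omega w)_1=0$, then $w_1=0$.

(ii) Let $n\ge2$. Then $(L_\Omega w)_n=cr^{n-2}$ for some constant $c$ if and only if $\xi=\xi(1)\xi_n$. In that case $c=V(1)\,d_n(\Omega)\,\xi(1)/(2n)$.

*Proof.* Put $Q=r^2w/2$. Differentiate
$$\psi(X(z))=\frac1{2\pi}\int_{\mathbb D}\log|X(z)-X(y)|\,f(|y|)J(y)\,dy$$
under the integral sign. The variation of $\psi\circ X-\frac\Omega2|X|^2$ is
$$VQ+\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^1f(\varrho)\,\partial_\varrho\big[Q(\varrho,\vartheta)\log|z-\varrho e^{i\vartheta}|\big]\,d\varrho\,d\vartheta .$$
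The remaining terms of $\Psi$ contribute an affine function of $z$.

Let $q=r\xi$. The Fourier expansion of the logarithm gives $r^2(L_\Omega w)_n=Vq+\varphi$, up to a multiple of $r$ when $n=1$. Here
$$\varphi=-\frac{I_-+I_+}{2n},\qquad I_-=r^{-n}\!\int_0^rf\,(\varrho^nq)'d\varrho,\qquad I_+=r^n\!\int_r^1f\,(\varrho^{-n}q)'d\varrho .$$
The functions $\varphi$ and $\zeta=(I_--I_+)/2$ are bounded and locally Lipschitz. They satisfy $\zeta(1)+n\varphi(1)=0$ and
$$r\varphi'=\zeta-fq,\qquad r\zeta'=n^2\varphi+rfq' .\tag{10}$$
The bounded solutions of the homogeneous system are the multiples of $(r^n,nr^n)$.

The bounded pair $(-Vq,\;2Uq-rVq')$ always satisfies the first equation of (10). It satisfies the second exactly when
$$r(rVq')'+r^2V'q'-2rV'q-n^2Vq=0 .$$
After multiplication by $V$, this is (8).

Therefore $Vq+\varphi=cr^n$ for some $c$ if and only if $\xi$ solves (8). In that case $\zeta=2Uq-rVq'+ncr^n$, and the boundary condition reads
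$$2nc=V(1)\xi'(1)+\big((n+1)V(1)-2U(1)\big)\xi(1).$$
This proves (ii). For $n=1$, equation (8) together with $\xi=O(r)$ and $\xi'=O(1)$ forces $\xi=0$. ∎

**Proof of Theorem 1.** Suppose that $d_n(\Omega_*)\ne0$ for all $n\ge2$. Then $L_{\Omega_*}$ is invertible by Lemmas 6 and 7. The implicit function theorem shows that all nearby solutions are trivial.

Suppose now that $d_m(\Omega_*)=0$. By monotonicity in $n$, no other $d_n$ vanishes at $\Omega_*$. For $\tilde f$ near $f$, consider the system
$$\mathcal F(\tilde f,\Omega,u)=\mu\,r^{m-2}\cos m\theta,\qquad \ell(u)=s,\tag{11}$$
with unknown $(u,\mu)\in\mathcal X_m\times\mathbb R$. Its linearization in $(u,\mu)$ has index zero, and it is injective by Lemma 7. So (11) has a unique small solution, analytic in $(\tilde f,\Omega,s)$.

This solution vanishes at $s=0$, so $\mu=s\,\nu(\tilde f,\Omega,s)$ with $\nu$ analytic. Differentiating (11) at $s=0$ and using Lemma 7 gives
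$$\nu(\tilde f,\Omega,0)=V(1)\,d_m(\Omega)/(2m),\tag{12}$$
where the right side is computed for $\tilde f$.

The same argument applies in $\mathcal X$. There we add a term $\tilde\mu\,r^{m-2}\sin m\theta$ and the constraint $\langle u(1,\theta)\sin m\theta\rangle=0$. By uniqueness, the solution is the one already found. Every small solution of $\mathcal F=0$ satisfies the extra constraint after a rotation.

Hence, up to rotation, the small nontrivial solutions are exactly those with $\nu=0$ and $s\ne0$. Part (b) follows from (12) and the implicit function theorem.

For (a), note that replacing $(f,\Omega_*)$ by $(f+2\tau,\Omega_*+\tau)$ leaves $V$ unchanged and adds $\tau$ to $U(1)$. So $\nu(f+2\tau,\Omega_*+\tau,0)=-\tau/m$, and we can solve $\nu=0$ for $\tau$. ∎

## 4. Global theory

Fix $f$ and $m\ge2$. Let $\mathcal Z$ be the set of solutions $(\Omega,u)$ with $u\in\mathcal U\cap\mathcal X_m$ and $\sigma>0$.

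### A priori bounds

**Lemma 8.** (i) The speed $\Omega$ is bounded on the nontrivial part of $\mathcal Z$.

(ii) For all $\Lambda,\delta>0$, the set $\mathcal Z\cap\{|\Omega|\le\Lambda,\ \sigma\ge\delta\}$ is compact.

*Proof.* Since $\omega$ is a rearrangement of $f\mathbf 1_{\mathbb D}$, we have $\|\nabla\psi\|_\infty\le C_0$, with $C_0$ depending only on $f$. Also $\nabla\psi(0)=0$. Let $R_-\le1\le R_+$ be the minimum and maximum of $R(1,\cdot)$.

(i) Constancy of $\Psi$ on $\partial D$ gives $|\Omega|(R_+-R_-)\le2C_0$. For $|\Omega|>4C_0$ it follows that $B_{1/2}\subset D\subset B_{3/2}$, and that $|Z|\le2C_0<|\Omega|/2$ on $r=1$.

Suppose that $|Z|\le|\Omega|/2$ for $r_0\le r\le1$, where $r_0\in(0,1]$. In that region $|b/a|\le1$. So (7) and $\langle u\rangle=0$ give $|X(z)|\ge e^{-\pi}|z|$ there.

Consequently $|X^{-1}(y)|\le r_0+e^\pi|y|$ on $D$, and
$$|\omega(y)-f(0)|\le C(r_0^\alpha+|y|^\alpha)\quad\text{on }B_3 .$$
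By (4) with $M=3$, for $r\ge r_0$ we get
$$|Z|\le C+Cr_0^\alpha(1+|\log r_0|)\le C_1,$$
where $C_1$ depends only on $f$. If also $|\Omega|>2C_1$, a continuity argument in $r_0$ yields $\|Z\|_\infty\le C_1$.

Now (7) gives $\|u\|=O(1/|\Omega|)$. By (6), for large $|\Omega|$,
$$|\Omega|\,\|u\|=2\|\mathcal F(f,0,u)\|\le C\|u\| .$$
Hence $u=0$ when $|\Omega|$ is large.

(ii) In $D$, the function $\Psi$ has one sign and $|\Psi|\ge\delta|x|^2/2$. Since $\Psi$ is constant on $\partial D$,
$$\delta R_+^2/2\le C_0R_-+\Lambda R_-^2/2 .$$
So $R_-\ge c>0$.

We have $\Psi(0)=0$ and $|\Delta\Psi|\le C$. Harnack's inequality for Poisson's equation therefore gives $\sup_{B_\rho}|\Psi|\le C\rho^2$ for $\rho\le c/2$. The interior gradient estimate gives $|\nabla\Psi|\le C|x|$ for $|x|\le c/4$. For larger $|x|$ this bound is immediate.

Thus $\delta\le|a|\le C$ and $|b|\le C$. By (7), $\|u\|$ and $\|1/J\|_\infty$ are bounded. By Lemma 5, every sequence has a subsequence along which $\Omega$ converges and $Z$ converges uniformly. By (7) again, $u$ converges in $\mathcal X$ to an element of $\mathcal U$. ∎

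### The nodal property

Write $x=e^{t+i\theta}$ and $\Sigma=\mathbb R\times(0,\pi/m)$. Give $H=H^1_0(\Sigma)$ the Dirichlet inner product. For a point of $\mathcal Z$, let $\hat a=\Psi_\rho/\rho=e^{-2t}\Psi_t$, and define
$$\mathfrak k(\phi,\eta)=\iint_\Sigma\omega\,\partial_t\Big(\frac{\phi\eta}{\hat a}\Big)dt\,d\theta,\qquad \phi,\eta\in C_c^\infty(\Sigma).$$

**Lemma 9.** The form $\mathfrak k$ defines a compact self-adjoint operator on $H$, depending norm-continuously on the point of $\mathcal Z$. Let $\lambda_1\ge\lambda_2$ be its two largest min–max values.

(i) If $\lambda_1=1$, then $\lambda_2<1$, and the eigenfunction has no zeros in $\Sigma$.

(ii) If $u\ne0$, then $\psi_\theta$ is an eigenfunction with eigenvalue $1$.

(iii) If $u=0$, then $\lambda_1=1$ if and only if $d_m(\Omega)=0$.

*Proof.* Let $\chi(t)$ be smooth, equal to $1$ near $-\infty$, and supported in a small disc inside $D$. Integrating the part $f(0)\chi$ of $\omega$ by parts, we obtain
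$$\mathfrak k(\phi,\eta)=\iint k_1\,\partial_t(\phi\eta)+k_0\,\phi\eta,\qquad k_1=\frac{\omega-f(0)\chi}{\hat a},\quad k_0=-\frac{k_1\hat a_t+f(0)\chi'}{\hat a}.$$

Both coefficients vanish outside $D$. We have $|k_1|\le Ce^{\alpha t}$ and $\hat a_t=\psi_{\rho\rho}-\psi_\rho/\rho$. By the Calderón–Zygmund estimates, $k_0,k_1\in L^p(\Sigma)$ for $2/\alpha<p<\infty$. Their tails at $t=-\infty$ are small, locally uniformly on $\mathcal Z$.

For each $1<q<\infty$, the vorticity depends continuously on $u$ in $L^q(\mathbb R^2)$; to see this, approximate $f$ by continuous functions. Hence so does $D^2\psi$. It follows that $k_0$ and $k_1$ vary continuously in $L^p$.

By Sobolev embedding, the norm of $\mathfrak k$ is at most $C(\|k_0\|_p+\|k_1\|_p)$. This gives continuity. Approximating $k_0,k_1$ by $C_c^\infty$ functions gives compactness.

(i) The value $\mathfrak k(\phi,\phi)$ depends only on $\phi^2$. So if $\phi$ is a top eigenfunction, $|\phi|$ is one too. Both solve
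$$-\Delta\phi+\partial_t(k_1\phi)-k_1\phi_t-k_0\phi=0 .$$
For coefficients in $L^p$ with $p>2$, weak solutions are continuous, and nonnegative ones satisfy Harnack's inequality [14]. Hence $\phi$ has no zeros. Since this holds for every top eigenfunction, the eigenvalue is simple.

(ii) The function $\psi_\theta$ has finite Dirichlet integral, and it vanishes on the sides of $\Sigma$ by symmetry. So $\psi_\theta\in H$. It is nonzero by (7).

Test (1) with $\eta/\hat a$, cut off outside a neighbourhood of $\overline D$. This gives
$$0=\iint\omega\big[\partial_\theta(\Psi_t\eta/\hat a)-\partial_t(\Psi_\theta\eta/\hat a)\big]=\iint e^{2t}\omega\,\eta_\theta-\mathfrak k(\psi_\theta,\eta).$$
Since $\psi_{tt}+\psi_{\theta\theta}=e^{2t}\omega$, the first term on the right equals $\iint\nabla\psi_\theta\cdot\nabla\eta$.

(iii) Write $\phi=\sum\phi_n(r)\sin n\theta$, summed over $n=m,2m,\dots$. Then
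$$\|\phi\|_H^2-\mathfrak k(\phi,\phi)=\frac\pi{2m}\sum_n\Big[E_n(\phi_n)+\int_1^\infty r\big(\phi_n'+\tfrac nr\phi_n\big)^2dr\Big].$$
By (9), each bracket is at least $d_n\phi_n(1)^2$. Equality holds exactly on the multiples of one function that does not vanish at $r=1$.

Since $d_n$ increases with $n$, the form is positive definite if $d_m>0$. It is nonnegative with a kernel if $d_m=0$, and it takes negative values if $d_m<0$. ∎

### Proof of Theorem 2(a) and (b)

Let $\mathcal N=\{(\Omega,u)\in\mathcal Z:\lambda_1=1,\ \ell(u)\ge0\}$. This is a closed subset of $\mathcal Z$.

*Step 1: the structure of $\mathcal N$.* By Lemma 9(iii), the trivial points of $\mathcal N$ correspond to the zeros of $d_m$. At a nontrivial point, Lemma 9 and (7) show that $u_\theta$ has a strict sign on $(0,1]\times(0,\pi/m)$. Since $\ell(u)=-\langle u_\theta(1,\theta)\sin m\theta\rangle/m$, we get $\ell(u)>0$, and the point is an $m$-fold wave.

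Near any point of $\mathcal N$ we have $\lambda_2<1$. By Lemma 9(ii), every nearby nontrivial solution therefore has $\lambda_1=1$. Two descriptions follow.

- Near a nontrivial point, $\mathcal N$ coincides with $\mathcal Z$. By Lemma 6 and Lyapunov–Schmidt reduction, it is locally homeomorphic to a finite-dimensional real analytic set.
- Near a trivial point, $\mathcal N$ is parametrized through (11) by $\{\nu(f,\Omega,s)=0,\ s\ge0\}$.

Semianalytic sets can be triangulated [12], so $\mathcal N$ is locally path connected. Its components are thus open, closed and path connected. By Lemma 8, $\Omega$ is bounded on $\mathcal N$, and each set $\mathcal N\cap\{\sigma\ge\delta\}$ is compact.

*Step 2: a noncompact component $\mathcal C$ contains a path, starting at any given point, along which $\sigma\to0$.* Noncompactness means that $\inf_{\mathcal C}\sigma=0$.

For large $j$, consider the components of $\mathcal C\cap\{\sigma<1/j\}$. They are open, and each has a boundary point where $\sigma=1/j$. Only finitely many of them meet the compact set $\mathcal C\cap\{\sigma=1/(j+1)\}$. On the others, $\sigma>1/(j+1)$.

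We can therefore choose a nested sequence of these components, one for each large $j$, with $\inf\sigma=0$ on each. Pick a point in each, and join consecutive points by a path in the larger component.

*Step 3: the zeros of $d_m$ in a compact component $\mathcal C$ have even total order.* Let these zeros be $\Omega_1,\dots,\Omega_k$. Choose small disjoint closed intervals $I_i$ centred at them, containing no other zero.

Add a small parameter $y\in\mathcal X_m$ to the right side of the first equation in (11). The system still has a unique small solution $(u,\mu)(\Omega,s,y)$ for $\Omega\in I_i$. Fix $\epsilon>0$ so small that both of the following hold.

- At the endpoints of each $I_i$, the function $\mu(\cdot,\epsilon,0)$ has the sign of $V(1)d_m$. This uses (12).
- The set $\mathcal C\cap\{\ell=\epsilon\}$ corresponds exactly to the zeros of $\mu(\cdot,\epsilon,0)$ in $\bigcup I_i$. This uses Step 1 and the compactness of $\mathcal C$.

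The set $\mathcal C_\epsilon=\mathcal C\cap\{\ell\ge\epsilon\}$ is compact, and it is open in $\mathcal Z\cap\{\ell\ge\epsilon\}$. The map $(\Omega,u)\mapsto\mathcal F$ is Fredholm of index one, hence locally proper. Cover $\mathcal C_\epsilon$ by finitely many small balls. This gives a relative neighbourhood $\mathcal W$ in $\{\ell\ge\epsilon\}$ such that $\mathcal F$ is proper on $\overline{\mathcal W}$, with zero set $\mathcal C_\epsilon$ there.

Apply the Sard–Smale theorem [15] on each ball. We obtain arbitrarily small $y$ that are regular values both of $\mathcal F|_{\mathcal W}$ and of its restriction to $\{\ell=\epsilon\}$.

For such $y$, properness keeps $\mathcal F^{-1}(y)\cap\overline{\mathcal W}$ close to $\mathcal C_\epsilon$. So this set is a compact one-dimensional manifold with boundary in $\{\ell=\epsilon\}$. It has an even number of boundary points.

These points correspond to the zeros of $\mu(\cdot,\epsilon,y)$ in $\bigcup I_i$. The zeros are simple, because $y$ is a regular value of the restriction. Their number in $I_i$ is therefore odd exactly when $d_m$ changes sign at $\Omega_i$. This proves Step 3.

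*Conclusion.* For (a), let $\mathcal C$ be the component of $(\Omega_*,0)$. If it contains another trivial point, join the two by a path. Keep the part between the last visit to $(\Omega_*,0)$ and the next trivial point.

Otherwise $\mathcal C$ is noncompact by Step 3. Take the path of Step 2 from $(\Omega_*,0)$, and keep the part after its last visit to that point.

For (b), some component contains zeros of odd total order, so it is noncompact. Start the path of Step 2 at one of these zeros, and keep the part after its last trivial point. ∎

## 5. The zeros of the dispersion function

### Proof of Theorem 3

We have already proved (3). So we consider only $\Omega<U_*$, where $V>0$. Note that $d_m>0$ for $\Omega\le0$.

(a) If $U_*<U(1)$, then (3) bounds $m$. Assume $U_*=U(1)$, and put $\delta=V(1)>0$. As $r\to1$, we have $-U'\to2U(1)-f(1)$.

For $k>0$, set $\tilde V=\delta+k(1-r)$. If $\xi(1)=1$ and $\eta=\tilde V\xi$, then
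$$\int_{r_0}^1\tilde V^2\xi'^2\,dr=\int_{r_0}^1\eta'^2\,dr+k\delta-\frac{k\,\eta(r_0)^2}{\tilde V(r_0)} .\tag{13}$$

Suppose $f(1)>0$. Choose $0<k<2U(1)$ and $r_0\in(0,1)$ such that $V\le\tilde V$ on $[r_0,1]$. Test (2) with the function $\xi$ given by $\eta=\delta(r-r_0)_+/(1-r_0)$. By (13),
$$\delta^2d_m\le(k-2U(1))\,\delta+O(\delta^2).$$
So $d_m<0$ near $U_*$. The analytic function $d_m$ therefore has finitely many zeros, of odd total order, and Theorem 2(b) applies.

Suppose $f(1)<0$. Choose $k$ and $r_0$ such that $r_0^3k>2U(1)$ and $V\ge\tilde V$ on $[r_0,1]$. We have $k/\tilde V(r_0)\le1/(1-r_0)$. For large $m$, independently of $\delta$, the trace inequality gives
$$\int_{r_0}^1\big(\eta'^2+(m^2-1)\eta^2\big)dr\ge\frac{\eta(r_0)^2}{1-r_0}.$$
Then (2) and (13) give $\delta^2d_m\ge(r_0^3k-2U(1))\,\delta>0$.

(b) Here $U$ is nonincreasing, and $f(r)=\mathfrak m((r,1])$ almost everywhere for a nonzero positive measure $\mathfrak m$ on $(0,1]$. By (9),
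$$d_m=m+\min_{\phi(1)=1}\Big[\int_0^1\Big(r\phi'^2+\frac{m^2}r\phi^2\Big)dr-\int\frac{\phi^2}{U-\Omega}\,d\mathfrak m\Big].$$
At the positive minimizer, $d_m'=-\int\phi^2V^{-2}d\mathfrak m<0$. So there is at most one zero, it is simple, and Theorem 2(b) applies to it.

By Fubini's theorem, $\int_0^1f\,(1-r)^{-2}dr$ diverges exactly when $\int(1-r)^{-1}d\mathfrak m$ does. In that case use $U-U(1)\le C(1-r)$ and the test function $r^m$. We get $d_m\to-\infty$ as $\Omega\uparrow U(1)$, so a zero exists.

If the integrals converge, then $f\to0$ at $r=1$. Hence $U-U(1)\ge c(1-r)$, and $\int\phi^2V^{-1}d\mathfrak m\le C\sup\phi^2$ uniformly in $\Omega$. The first integral in the bracket is at least $m\sup\phi^2$. So $d_m>0$ for $m\ge C$.

(c) Here $U$ is nondecreasing. The ratio
$$V/V(1)=1-(U(1)-U)/V(1)$$
lies in $(0,1]$ and is nonincreasing in $\Omega$. By (2), $d_m'\le-2U(1)/V(1)^2<0$. Again there is at most one zero, it is simple, and Theorem 2(b) applies.

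Testing with $\xi=r^{m-1}$ gives $d_m\le2m-2U(1)/V(1)$. This is negative near $U_*$ if $m(1-U_*/U(1))<1$. Since $U_*/U(1)\ge f(0)/f(1)$, the claim follows. ∎

### Proof of Theorem 4

Here $U=\frac A4(r^2+2\beta)$. If $-\frac12\le\beta\le0$, then $U$ vanishes somewhere in $[0,1]$, and Theorem 3 excludes zeros. If $\beta\le-1$, Theorem 3(b) applies to $-f$, and the integral there diverges. Two ranges remain.

**The range $\beta>0$.** By the proof of Theorem 3(c), $d_m'<0$ on $\Omega<U(0)$, and all zeros lie in this interval. As $\Omega\uparrow U(0)$, we have $V/V(1)\downarrow r^2$ and $2U(1)/V(1)\to2+4\beta$.

Exchanging two infima, the last term of (2) tends to
$$\inf_{\xi(1)=1}\int_0^1\big(r^7\xi'^2+(m^2-1)r^5\xi^2\big)dr=\kappa:=\sqrt{m^2+8}-3 .$$
The infimum is attained at $\xi=r^\kappa$. Hence
$$d_m\downarrow m+\sqrt{m^2+8}-4(1+\beta).$$
A zero exists exactly when this limit is negative.

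**The range $-1<\beta<-\frac12$.** We include $\beta=-1$ in the computation. By (3) applied to $-f$, all zeros satisfy $\delta:=4(\Omega-U(1))/A>0$. Then $V=-\frac A4(\delta+1-r^2)$, and
$$E_n(\phi)=\Big(n+\frac{4(1+\beta)}\delta\Big)\phi(1)^2+\int_0^1\Big(r\phi'^2+\frac{n^2}r\phi^2-\frac{8r\phi^2}{\delta+1-r^2}\Big)dr .\tag{14}$$

On $L^2((0,1),r\,dr)$, let $\mathsf G$ be the compact inverse of $-\partial_r^2-r^{-1}\partial_r+m^2r^{-2}$, with Dirichlet condition at $r=1$. The bounded self-adjoint operator $\mathsf H=1-r^2-8\mathsf G$ has essential spectrum $[0,1]$.

We claim that $\mathsf H$ has no eigenvalue $-\delta\le0$. An eigenfunction $g$ would give $\phi=8\mathsf Gg=(\delta+1-r^2)g\ne0$. This function has $\phi(1)=0$, and the integral in (14) vanishes for $n=m$. By (9), that integral is nonnegative already for $n=1$. This holds for $\delta>0$, and for $\delta=0$ by monotone convergence. Since $m\ge2$, we have a contradiction.

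So the spectral measure $\varpi$ of $\mathsf H$ at the vector $r^m$ is carried by $(0,\infty)$. Its total mass is $1/(2m+2)$.

Let $\phi$ minimize $E_m$ with $\phi(1)=1$, and put $g=\phi/(\delta+1-r^2)$. Then $\phi=r^m+8\mathsf Gg$, that is, $(\delta+\mathsf H)g=r^m$. Testing the Euler–Lagrange equation with $\phi-r^m$ shows that the integral in (14) equals $m-8\int_0^1g\,r^{m+1}dr$. Therefore
$$d_m=\frac4\delta\big(1+\beta-h_m(\delta)\big),\qquad h_m(\delta)=2\int\frac{\delta}{\delta+t}\,d\varpi(t)-\frac{m\delta}2 .$$

The function $h_m$ does not depend on $A$ or $B$. It satisfies
$$h_m''<0,\qquad h_m(0+)=0,\qquad h_m(\infty)=-\infty,\qquad h_m<\tfrac1{m+1}.$$
It has a positive zero, because $d_m$ has a zero when $\beta=-1$. Hence
$$\varepsilon_m:=\max h_m\in\big(0,\tfrac1{m+1}\big).$$
Since $d_m$ increases strictly with $m$, the numbers $\varepsilon_m$ decrease strictly.

For $\beta>-1$, the equation $h_m(\delta)=1+\beta$ has two simple roots, one double root, or no root, according as $1+\beta$ is less than, equal to, or greater than $\varepsilon_m$. This completes the table.

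**Asymptotics of $\varepsilon_m$.** Put $x=1/(1+\delta)$ and $p_\pm=1+\frac12(m\pm\sqrt{m^2+8})$. As in [8], let $F={}_2F_1(p_+-1,p_--1;m+1;\cdot)$. The minimizer is $\phi=r^mF(xr^2)/F(x)$, and the integral in (14) equals $\phi'(1)$. Thus
$$\frac{h_m(\delta)}\delta=-\frac m2-\frac{xF'(x)}{2F(x)} .$$

We have $F'=-\frac2{m+1}\,{}_2F_1(p_+,p_-;p_++p_-;\cdot)$ and $F(1)=m!/(\Gamma(p_+)\Gamma(p_-))$. With $\Theta=\Gamma'/\Gamma$, formula 15.3.10 of [1] gives
$$-\frac{F'(x)}{2F(1)}=\sum_{k\ge0}\frac{(p_+)_k(p_-)_k}{k!^2}\Big[2\Theta(k+1)-\Theta(p_++k)-\Theta(p_-+k)-\log(1-x)\Big](1-x)^k .$$

Let $m\to\infty$ with $0<\delta\le m^{-2}$. The term $k=0$ equals $\log\frac1{m\delta}-\gamma_E+o(1)$. For $k\ge1$, the coefficient is at most $p_+^k$, and the bracket is $O(\log\frac1\delta)$. These terms therefore sum to $O(m\delta\log\frac1\delta)=o(1)$.

Integrating, we find $F(x)/F(1)=1+O(\delta\log\frac1\delta)$. So, uniformly in this range,
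$$h_m(\delta)=\delta\Big(\log\frac1{m\delta}-\gamma_E-\frac m2+o(1)\Big).$$
This is negative at $\delta=m^{-2}$. By concavity, the maximum of $h_m$ lies in this range. Since $\max_\delta\delta\log(c/\delta)=c/e$, the formula for $\varepsilon_m$ follows. ∎

## 6. Two complements

### The parametrization loses no nearby solutions

**Proposition 10.** Let $f\in C^\alpha[0,1]$ and let $\Omega_*$ be noncritical. Suppose that $\omega_j=(g_j\circ\Phi_j^{-1})\mathbf 1_{\Phi_j(\mathbb D)}$ rotates at speed $\Omega_j\to\Omega_*$, and that $\Phi_j(\partial\mathbb D)$ is a streamline in the rotating frame. Assume $\Phi_j\to\mathrm{id}$ in $C^1(\overline{\mathbb D})$ and $g_j\to f(|\cdot|)$ in $C^\alpha(\overline{\mathbb D})$.

Then, for large $j$ and after a translation and a dilation, $\omega_j$ is given by a solution $(f_j,\Omega_j,u_j)$. Moreover $(f_j,u_j)\to(f,0)$ in $\mathcal P_{\alpha/2}\times\mathcal X$.

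*Proof.* The relative stream functions converge in $C^1_{\rm loc}(\mathbb R^2)$. By Schauder estimates they also converge in $C^2(B_{1/2})$. The limit has Hessian $V(0)I$ at the origin, so they have critical points $x_j\to0$.

Translate $x_j$ to the origin, and dilate so that the domain has area $\pi$. Then $\nabla\Psi_j(x)=V(|x|)x+o(1)|x|$, uniformly on a neighbourhood of $\overline{\mathbb D}$. Here $U(r)=U(1)/r^2$ for $r>1$.

So the streamlines in the closed domain are $C^1$ polar graphs, and $\omega_j$ is constant on each. Label them by their enclosed area $\pi r^2$. This defines $u_j$ and $f_j$, and (7) holds.

The second identity in (7) gives $u_j\to0$ and $\partial_\theta u_j\to0$ uniformly. The first then gives $J_j\to1$. Finally, $f_j$ is bounded in $C^\alpha$ and converges uniformly to $f$. ∎

If $0$ is noncritical, (2) gives $d_n(0)>n-1>0$ for all $n\ge2$. By Theorem 1 and Proposition 10, the solutions near the starting point of the one-fold branch in [8, Theorem 1.1(3)] are radial vortices with a displaced centre.

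### Interior critical layers

**Proposition 11.** Let $f\in C^1[0,1]$. Suppose that $V=U-\Omega_*$ has a single zero $r_c$ in $[0,1]$, with $0<r_c<1$ and $U'(r_c)\ne0$. Then nontrivial solutions do not accumulate at $(f,\Omega_*,0)$ in $C^1[0,1]\times\mathbb R\times\mathcal X$.

This applies to every profile of Theorem 4 when $U(0)<\Omega_*<U(1)$.

*Proof.* Suppose there is such a sequence of solutions. Let $T_j=\partial_\theta\log R_j$ and $\epsilon_j=\|T_j\|_\infty>0$. By (5), $a_jT_j+b_j=0$.

Write $\omega_j$ as the superposition of the patches $X_j(B_r)$ with respect to $d\mathfrak m_j=-f_j'\,dr+f_j(1)\delta_1$. Differentiating in $\theta$ gives
$$\partial_\theta\psi_j(x)=\frac1{2\pi}\iint\log|x-X_j(re^{i\vartheta})|\,R_j^2T_j\,d\vartheta\,d\mathfrak m_j(r).$$

Put $h_j=\partial_\theta\Psi_j/\epsilon_j$. Since $b_j$ is bounded, $h_j$ equals $\partial_\theta\psi_j/\epsilon_j$ minus its first-order Taylor polynomial at $0$.

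The formula above shows that $h_j$ is bounded in $C^\gamma(B_2)$, and that $|\Delta h_j|\le C|x|$ in $D_j$. So $h_j$ is bounded in $C^{1,\gamma}_{\rm loc}(\mathbb D)$. Near $0$ it equals a homogeneous quadratic polynomial with bounded coefficients, up to a uniform error $O(|x|^{2+\gamma})$.

Along a subsequence, $h_j/\rho^2$ therefore converges uniformly in polar coordinates. It also converges in $C^1$ near the circle $\rho=r_c$.

Next, $\hat a_j=\partial_\rho\Psi_j/\rho$ converges to $V$ uniformly, and in $C^1$ near that circle by Schauder estimates. Near the circle, $\hat a_j$ vanishes exactly on a polar graph. So does $h_j$ there, since $|h_j|\le\rho^2|\hat a_j|$.

The quotient of $h_j/\rho^2$ by $\hat a_j$ is thus a quotient of averages of their $\rho$-derivatives, and it converges uniformly. Hence $T_j/\epsilon_j$ converges uniformly to a continuous function $T$, with $\|T\|_\infty=1$ and $\langle T\rangle=0$. In the limit,
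$$\Delta(r^2VT)=rf'T\quad\text{in }\mathbb D .$$

Let $T_n$ be a Fourier coefficient of $T$, with $n\ge1$. Put $\xi=rT_n$ and $\phi=rV\xi$. Then $\phi$ is $C^1$ on $[0,1)$, and
$$(r\phi')'-n^2\phi/r=f'\phi/V .$$
Equivalently, $\xi$ solves (8) away from $r_c$.

The quantity $r^3V^2\xi'=r\big(rV\phi'-(rV)'\phi\big)$ vanishes at $0$ and at $r_c$. Multiply (8) by $\xi$ and integrate over $(0,r_c)$. This shows that $\xi$ is constant there. Since $\xi=O(r)$, the constant is zero.

Thus $\phi(r_c)=\phi'(r_c)=0$. For $r>r_c$ we have $|\phi/V|\le C\sup_{[r_c,r]}|\phi'|$, and Gronwall's inequality gives $\phi=0$. So $T=0$, a contradiction. ∎
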